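\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{result}{Result}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\conv}{conv}
\newcommand{\id}{\mathds{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\SF}{\mathrm{SF}}

\begin{document}

\title{Optimality of local filtering before the swapping of quantum correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Should local filters be applied before or after entanglement swapping? Rosario, Ducuara and Susa found that filtering first is never worse for the quantum obesity of two identical almost Bell-diagonal states, and reported numerical evidence for other states and measures. We prove this for arbitrary two-qubit sources, arbitrary measurements and chains of any length. In the first part we bound the post-swapping state by the products of the Lorentz singular values of the sources and measurements. In the second part we show that the state obtained by filtering last is a mixture of local-unitary rotations of the state obtained by filtering first. Filtering first is therefore at least as good for every convex measure invariant under local unitaries. For Bell-nonlocality, steering, usefulness for teleportation and concurrence, it gains at least the ratio of the two obesities. Moreover, filtering first and measuring in the Bell basis is optimal among all single-copy stochastic LOCC protocols. This gives exact thresholds for distributing correlations along a chain, sharpens the Gour--Sanders bound on the average concurrence, and proves the Lami--Giovannetti conjecture on unitary filters for all unital qubit channels. For qudits the ordering survives for the obesity, but fails for entanglement in every dimension above two.
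\end{abstract}

\maketitle

\section{Introduction}

Entanglement swapping turns two short entangled links into a longer one by a joint measurement at the node where they meet \cite{swap}. It is the elementary step of a quantum repeater \cite{repeater}. Noisy links lose correlations at each such step, and local filtering is the simplest way of recovering some of them, because it needs only one copy of the state \cite{Popescu,Gisin}. A chain offers many places where a filter could be inserted. One would like to know which placement is best, and whether a more elaborate protocol could do better. Three lines of earlier work bear on this question.

The first concerns a single pair of qubits. Filters bring such a pair to a Bell-diagonal normal form, described by its Lorentz singular values, which maximises the concurrence and the violation of the CHSH inequality \cite{KLM,VDD1,VDD2,VW}. Liang, Masanes and Doherty determined which two-qubit states can be converted into one another by stochastic local operations and classical communication (stochastic LOCC) \cite{LMD}.

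The second concerns chains. Optimal swapping measurements are known for pure links under several figures of merit \cite{Perseguers,Alimuddin}. For mixed links, Gour and Sanders proved that the average end-to-end concurrence cannot exceed the product of the concurrences of the links \cite{GS}; see also Refs.~\cite{Kirby,Bergou,Mondal}. Davies, Avis and Wehner bounded the fidelity of postselected swapping and compared it with twirled approximations \cite{DAW}. In the language of channels, Lami and Giovannetti asked which intermediate operations best delay the breaking of entanglement. They conjectured that unitaries suffice for qubits \cite{LG}.

The third is the work of Rosario, Ducuara and Susa \cite{RDS}, which is our starting point. They compared filtering followed by swapping (FS) with swapping followed by filtering (SF), and found that the two agree on Bell-diagonal inputs. For two identical sources and a Bell measurement, they obtained ``$\FS\geq\SF$'' for the quantum obesity of almost Bell-diagonal states. Random sampling suggested the same inequality for X-form and general states, and also for Bell-nonlocality, steering, usefulness for teleportation and concurrence. A proof was left open.

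In the first part of this paper we establish a bound on the post-swapping state of an arbitrary chain (Result~\ref{r:bound}). It extends the multiplicative law for the obesity found in Ref.~\cite{RDS}, as an inequality, to the other four measures.

In the second part we prove $\FS\geq\SF$ for all two-qubit sources, which need not be identical, and for all measurements and chain lengths (Result~\ref{r:main}). The comparison holds between the states themselves, so it covers all convex measures invariant under local unitaries at once. For X-form states it becomes an exact identity (Result~\ref{r:X}). We then compare FS with every other protocol. Under stochastic LOCC, the whole chain turns out to be equivalent to the single Bell-diagonal pair that FS produces (Result~\ref{r:all}). Lastly, we examine which of these statements survive for qudits (Result~\ref{r:qudit}).

Section~\ref{s:back} fixes the notation and recalls the facts we use. Section~\ref{s:main} states and discusses the results, and Sec.~\ref{s:conc} concludes. The proofs are in the appendices.

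\section{Background theory}
\label{s:back}

\emph{States and correlation matrices.} To a two-qubit operator $X\geq0$, not necessarily normalised, we associate the real matrix
\begin{equation}
R(X)_{\mu\nu}=\tr[X\,\sigma_\mu\otimes\sigma_\nu],\qquad \mu,\nu=0,\dots,3 .
\end{equation}
The lower right $3\times3$ block of a $4\times4$ matrix $M$ is denoted by $T(M)$. A state with maximally mixed marginals has the form
\begin{equation}
\beta(T)=\frac14\Big(\id+\sum_{i,j=1}^3T_{ij}\,\sigma_i\otimes\sigma_j\Big),
\end{equation}
and we write $\beta(\vec t\,)$ when $T=\diag(\vec t\,)$. We call $\vec x\in\mathbb R^3$ \emph{ordered} if $x_1\geq x_2\geq|x_3|$. Every real $3\times3$ matrix equals $O\diag(\vec\tau)O'$ for some $O,O'\in SO(3)$ and a unique ordered vector $\vec\tau$, its signed singular values. For ordered $\vec x$ we define
\begin{equation}
\cK(\vec x)=\conv\{O\diag(\vec x)O':O,O'\in SO(3)\}.
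\end{equation}
If $\beta(\vec t\,)$ is a state and $T\in\cK(\vec t\,)$, then $\beta(T)$ is a mixture of local-unitary rotations of $\beta(\vec t\,)$. The set $\cB=\cK(1,0,0)$ is the unit ball of the trace norm. For $T\in\cB$ the state $\beta(T)$ is separable, because $\beta(1,0,0)$ is.

\emph{Correlation measures.} Let $\vec\tau$ be the signed singular values of $T(R(\rho))$. As in Ref.~\cite{RDS}, with the chirality taken to be the sign of $\det T$, we quantify CHSH-nonlocality \cite{HHH1}, three-setting steering \cite{CA} and usefulness for teleportation \cite{HHH2} by
\begin{align}
\mathrm B&=\max\{0,\tau_1^2+\tau_2^2-1\},\nonumber\\
\mathrm{BF}_3&=\max\{0,(\tau_1^2+\tau_2^2+\tau_3^2-1)/2\},\\
\mathrm D&=\max\{0,(\tau_1+\tau_2-\tau_3-1)/2\}.\nonumber
\end{align}
These functions of $T$ vanish on $\cB$ and are convex. Indeed, the sums of squares are squared matrix norms, and $\tau_1+\tau_2-\tau_3$ is a maximum of linear functionals, by Eq.~\eqref{e:vN} below. We also use the concurrence $\mathrm C$ \cite{Wootters}, which is convex, and the quantum obesity $\Omega(\rho)=|\det R(\rho)|^{1/4}$ \cite{Milne}, which is not.

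\emph{Local filters and the normal form.} An invertible filter $f$ on one qubit multiplies $R(X)$, on the corresponding side, by $|\det f|$ times a proper orthochronous Lorentz matrix. The letters $\Lambda$ and $L$ always denote such Lorentz matrices. Every $X\geq0$ has \emph{Lorentz singular values} $s=(s_0,\vec s\,)$, with $s_0\geq s_1\geq s_2\geq|s_3|$. Writing $R=R(X)$, they have the following properties \cite{VDD1,VDD2}.
\begin{enumerate}
\item[(F1)] The matrix $\diag(s)$ is a limit of matrices $\Lambda R\Lambda'$. It equals one of them if $X$ has full rank.
\item[(F2)] The $s_\mu^2$ are the eigenvalues of $\eta R\eta R^T$, where $\eta=\diag(1,-1,-1,-1)$, and $s_0s_1s_2s_3=\det R$. Hence $s$ is continuous in $X$, and a filter $f$ multiplies $s$ by $|\det f|$.
\item[(F3)] If $X=p\,\omega$ with $\omega$ a state, then\\ $p\,\mathrm C(\omega)=\max\{0,(s_1+s_2-s_3-s_0)/2\}$.
\end{enumerate}
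We write $s(X)$ or $s(R)$ as convenient. We put $\vec t=\vec s/s_0$, and $\vec t=\vec0$ if $s_0=0$. For $s_0>0$, the Kent--Linden--Massar filtering takes $X$ to its \emph{normal form} $\beta(\vec t\,)$. This is understood as a limit when (F1) requires one. As in Ref.~\cite{RDS}, the ordering of $\vec t$ is part of the definition.

\emph{Swapping along a chain.} Consider $N$ two-qubit links $\rho_1,\dots,\rho_N$. The $j$th relay holds the second qubit of $\rho_j$ and the first of $\rho_{j+1}$, and obtains an outcome with POVM element $E_j$. Put $n=2N-1$,
\begin{equation}
(X_1,\dots,X_n)=(\rho_1,E_1/4,\rho_2,\dots,E_{N-1}/4,\rho_N),
\end{equation}
and $R_j=R(X_j)$. Expanding in Pauli matrices shows that the unnormalised state of the two ends is represented by \cite{RDS}
\begin{equation}
R=R_1R_2\cdots R_n .
\label{e:prod}
\end{equation}
The outcome has probability $R_{00}$. Our results involve the products
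\begin{equation}
s^*_\mu=\prod_{j=1}^n s_\mu(X_j),\qquad t^*_i=\prod_{j=1}^n t_i(X_j).
\label{e:star}
\end{equation}

\emph{The two pathways.} Suppose that $s_0^*>0$, so that all the normal forms exist. In SF the relays measure first, and the ends then filter their state to its normal form. In FS each link is filtered to its normal form before the measurements, and so is each POVM element, by filters placed in front of the detector. For a Bell projector these last filters are just Pauli operators. By Eq.~\eqref{e:prod},
\begin{equation}
\rho_\SF=\beta(\vec t(R)),\qquad \rho_\FS=\beta(\vec t^{\,*}).
\end{equation}
Both states are conditioned on the success of the filters.

\section{Main results}
\label{s:main}

Section~\ref{s:A} bounds the state produced by given measurement outcomes. Section~\ref{s:B} compares FS first with SF and then with arbitrary protocols.

\subsection{Lorentz singular values and the swapping of quantum correlations}
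\label{s:A}

Lorentz singular values are not multiplicative in Eq.~\eqref{e:prod}, because the normal forms of neighbouring factors can be separated by arbitrarily large boosts. Our first result says that such boosts contribute only a separable term to the correlation matrix.

\begin{result}[General bound on the post-swapping state]
\label{r:bound}
Let $X_1,\dots,X_n\geq0$ be arbitrary two-qubit operators, and let $M=\Lambda R_1\cdots R_n\Lambda'$. Then $M_{00}\geq s_0^*$ and
\begin{equation}
T(M)\in\cK(\vec s^{\,*})+(M_{00}-s_0^*)\,\cB .
\label{e:bound}
\end{equation}
\end{result}

Appendix~\ref{a:bound} contains the proof. For a single factor the statement is closely related to the variational formulae of Ref.~\cite{VDD2} and the convertibility theorem of Ref.~\cite{LMD}. The new point is that it holds for products, with the entrywise products \eqref{e:star}.

\begin{corollary}[Swapping of the five correlation measures]
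\label{c:five}
Let $\omega$ be the post-swapping state for outcomes of probability $p>0$. Then
\begin{equation}
\delta(\omega)\leq\frac{s_0^*}{p}\,\delta\big(\beta(\vec t^{\,*})\big),
\qquad \frac{s_0^*}{p}\leq1,
\end{equation}
for $\delta=\mathrm B,\mathrm{BF}_3,\mathrm D,\mathrm C,\Omega$. The first inequality is an equality for $\Omega$.
\end{corollary}

The equality for $\Omega$ restates the obesity formula of Ref.~\cite{RDS}. The same prefactor therefore controls all five measures. The corollary also allows filters anywhere in the chain, since these can be absorbed into the $X_j$.

\subsection{On the optimal placement of local filtering operations}
\label{s:B}

\subsubsection{Filtering and swapping: general two-qubit states}

\begin{result}[FS dominates SF]
\label{r:main}
Take any chain of two-qubit states and POVM elements with $s_0^*>0$. Then $\kappa=s_0^*/s_0(R)$ lies in $(0,1]$, and the following hold.

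\textbf{a)} There are probabilities $\pi_k$ and unitaries $U_k,V_k$ such that
\begin{equation}
\rho_\SF=\sum_k\pi_k\,(U_k\otimes V_k)\,\rho_\FS\,(U_k\otimes V_k)^\dagger .
\end{equation}
Hence $\delta(\rho_\SF)\leq\delta(\rho_\FS)$ for every convex function $\delta$ invariant under local unitaries.

\textbf{b)} If such a $\delta$ also vanishes on separable states, as $\mathrm B$, $\mathrm{BF}_3$, $\mathrm D$ and $\mathrm C$ do, then
\begin{equation}
\delta(\rho_\SF)\leq\kappa\,\delta(\rho_\FS).
\end{equation}
The obesity satisfies $\Omega(\rho_\SF)=\kappa\,\Omega(\rho_\FS)$.

\textbf{c)} Suppose that the links have full rank and the $E_j$ are Bell projectors. Write $R(\rho_j)=\Lambda_j\diag(s(\rho_j))\Lambda_j'$ and $c_j=[\Lambda_j'R(E_j)\Lambda_{j+1}]_{00}\geq1$. Then, for each relay $j$,
\begin{equation}
\frac1\kappa\geq1+[1-t_1(\rho_j)][1-t_1(\rho_{j+1})](c_j-1).
\label{e:gap}
\end{equation}
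Moreover, $\kappa=1$ if and only if every $c_j$ equals $1$.
\end{result}

We prove this in Appendix~\ref{a:main}. It establishes $\FS\geq\SF$ for all five measures of Ref.~\cite{RDS}. Part a) says that the ends can turn $\rho_\FS$ into $\rho_\SF$ with certainty, using shared randomness and no communication. The ordering thus extends to the optimal value of every Bell functional and every linear steering functional, and to every LOCC monotone, convex or not.

Part b) gives the obesity a further use. Whenever the obesities are nonzero, their ratio $1/\kappa$ is a lower bound on the factor gained in the other four measures. In part c), $c_j=1$ means that the filters of the two adjacent links cancel through the measurement at relay $j$. Unless this happens at every relay, FS is strictly better for each of the five measures that is nonzero on $\rho_\FS$.

\subsubsection{Filtering and swapping: X-form states}

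An X-form state has nonzero entries only on its diagonal and antidiagonal. Diagonal filters suffice to make its marginals maximally mixed, and one may wish to omit the rotations that order $\vec t$. The comparison holds for this version of the two pathways as well, and it becomes exact.

\begin{result}[Exact relation for X-form states]
\label{r:X}
Take X-form links with positive diagonal entries, and Bell projectors at the relays. If both pathways use positive diagonal filters only, their final correlation matrices satisfy
\begin{equation}
T_\SF=\diag(\kappa,\kappa,\kappa^2)\,T_\FS ,
\label{e:X}
\end{equation}
with $\kappa$ as in Result~\ref{r:main}. Parts a) and b) of that result remain valid for these two final states.
\end{result}

In other words, filtering late amounts to independent $\sigma_1$ and $\sigma_2$ errors on one qubit, each with probability $(1-\kappa)/2$. The proof is in Appendix~\ref{a:X}, together with a closed formula for $\kappa$ when $N=2$.

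The gap between the pathways can approach its largest possible value. Take two identical sources proportional to
\begin{equation}
(\id\otimes f)\,\beta(v,v,-v)\,(\id\otimes f),\quad f=\diag(\lambda,1/\lambda),
\end{equation}
with $0<v<1$. For every Bell outcome, FS gives a Werner state of visibility $v^2$. Here $c_1=(\lambda^2+\lambda^{-2})/2$, so Eq.~\eqref{e:gap} gives $\kappa\to0$ as $\lambda\to\infty$. By Eq.~\eqref{e:X}, SF gives a separable state once $2\kappa+\kappa^2\leq1$. Choosing $v$ close to $1$ and then $\lambda$ large makes $\rho_\FS$ almost a Bell state and $\rho_\SF$ almost maximally mixed.

\subsubsection{Filtering and swapping: arbitrary protocols}

We now let the $N+1$ nodes act freely on one copy of each link. A \emph{protocol} is an instrument whose Kraus operators are tensor products over the nodes, after which the relays are discarded. This includes LOCC with local ancillas, adaptive measurements and postselection. A state of the two ends is \emph{accessible} if it is a limit of states that protocols produce with nonzero probability.

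Bell projectors have $\vec t=(1,1,-1)$. With Bell measurements, FS therefore yields $\hat\rho=\beta(\hat t_1,\hat t_2,\hat t_3)$, where
\begin{equation}
\hat t_{1,2}=\prod_{j=1}^Nt_{1,2}(\rho_j),\quad
\hat t_3=(-1)^{N-1}\prod_{j=1}^Nt_3(\rho_j).
\end{equation}

\begin{result}[Optimality of FS among all protocols]
\label{r:all}
Let $\rho_1,\dots,\rho_N$ be arbitrary two-qubit states.

\textbf{a)} A bipartite state of any finite dimension is accessible from the chain if and only if it is accessible from one copy of $\hat\rho$ shared by the ends.

\textbf{b)} Suppose that a protocol produces two-qubit states $\omega_k$ with probabilities $p_k>0$. For $\delta=\mathrm B,\mathrm{BF}_3,\mathrm D,\mathrm C$, every outcome satisfies $\delta(\omega_k)\leq\delta(\hat\rho)$, and
\begin{equation}
\sum_kp_k\,\delta(\omega_k)\leq\delta(\hat\rho)\prod_{j=1}^Ns_0(\rho_j).
\label{e:avg}
\end{equation}
\end{result}

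Appendix~\ref{a:all} proves this result and its corollaries. Since $\hat\rho$ is itself accessible, $\delta(\hat\rho)$ is the exact supremum of $\delta$ over all postselected outcomes.

\begin{corollary}[Exact thresholds]
\label{c:thr}
Some protocol gives the ends, with nonzero probability, a two-qubit state that is
\begin{itemize}
\item entangled, if and only if $\hat t_1+\hat t_2-\hat t_3>1$;
\item steerable according to $\mathrm{BF}_3$, if and only if $\hat t_1^{\,2}+\hat t_2^{\,2}+\hat t_3^{\,2}>1$;
\item CHSH-nonlocal, if and only if $\hat t_1^{\,2}+\hat t_2^{\,2}>1$.
\end{itemize}
The first condition also decides usefulness for teleportation.
\end{corollary}

For instance, $N$ identical entangled links can distribute entanglement exactly when $t_1^N+t_2^N+|t_3|^N>1$.

\begin{corollary}[Average concurrence]
\label{c:conc}
Every protocol with two-qubit outputs satisfies
\begin{equation}
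\sum_kp_k\mathrm C(\omega_k)\leq\mathrm C(\hat\rho)\prod_js_0(\rho_j)\leq\prod_j\mathrm C(\rho_j).
\label{e:conc}
\end{equation}
The first bound is attained for all Bell-diagonal chains. For $N=2$ it is the best possible bound in terms of the Lorentz singular values of the links.
\end{corollary}

The last expression in Eq.~\eqref{e:conc} is the bound of Gour and Sanders \cite{GS}. For two Werner states of visibility $3/5$ it equals $4/25$, while the middle expression gives the true optimum $1/25$.

\begin{corollary}[Unitary filters for unital qubit channels]
\label{c:LG}
Let $\phi_1,\dots,\phi_N$ be unital qubit channels. Suppose that $\phi_1\psi_1\phi_2\cdots\psi_{N-1}\phi_N$ is entanglement breaking whenever the $\psi_j$ are unitary channels. Then it is entanglement breaking for all completely positive qubit maps $\psi_j$.
\end{corollary}

For equal channels $\phi_j$ and trace-preserving $\psi_j$, this is the unital case of Conjecture~1 of Lami and Giovannetti \cite{LG}. Their partial results include depolarising channels, and unital channels with $N=2$. We do not settle the non-unital case.

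\subsubsection{Filtering and swapping: qudit sources}

For two qudits, $R(X)$ is defined in a Hermitian basis with $\sigma_0=\id$ and $\tr[\sigma_\mu\sigma_\nu]=d\,\delta_{\mu\nu}$. The obesity is $|\det R|^{1/d^2}$ \cite{RDS}. Invertible filters take a full-rank operator to a normal form with maximally mixed marginals. This form is unique up to local unitaries and normalisation, and it is reached by minimising the trace over filters of unit determinant \cite{VDD3,KN}. We define FS and SF with this normal form.

\begin{result}[Qudit sources]
\label{r:qudit}
\textbf{a)} Take a chain of full-rank two-qudit links, with POVM elements that have full rank or are maximally entangled projectors. Then $\Omega(\rho_\SF)\leq\Omega(\rho_\FS)$ in every dimension $d$.

\textbf{b)} For every $d\geq3$ there are two identical full-rank links and a maximally entangled projector for which $\rho_\SF$ is entangled and $\rho_\FS$ is separable. This holds whichever local unitaries are chosen in the normal forms.
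\end{result}

The proof is in Appendix~\ref{a:qudit}. Part a) rests on Gurvits' capacity of a positive map \cite{Gurvits}. Part b) uses the projection onto a qubit subspace introduced by Popescu \cite{Popescu}, and parallels the advantage of non-unitary filters for $d\geq3$ found in Ref.~\cite{LG}. It shows that the restriction to qubits in Results~\ref{r:main} and \ref{r:all} cannot be removed.

\section{Conclusions}
\label{s:conc}

We have determined where local filters belong in a chain of two-qubit sources. In the first part we showed that the products of the Lorentz singular values of the sources and measurements bound the correlations of every post-swapping state.

In the second part we proved the inequality $\FS\geq\SF$ proposed in Ref.~\cite{RDS}, for general states and a much larger class of measures. Filtering late is equivalent to filtering early and then applying random local unitaries. No other single-copy protocol improves on filtering early, since the chain gives access to exactly the same states as the Bell-diagonal pair $\hat\rho$. For qudits the inequality persists for the obesity but not for entanglement.

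These optimality statements concern the quality of the final state. We do not claim that FS maximises the probability of success. Equation~\eqref{e:avg} limits the trade-off between probability and quality, but the exact trade-off for general links is not determined here. Protocols in which a relay acts on several copies of each link are also outside our analysis.

\appendix
\onecolumngrid

\section{Proof of Result~\ref{r:bound} and Corollary~\ref{c:five}}
\label{a:bound}

Let $\circ$ denote the entrywise product and let $e_0=(1,0,0,0)^T$. Define $\vec q_0=\vec0$, $\vec q_1=(1,0,0)$ and $\vec q_\pm=(1,1,\pm1)$. Every ordered vector is a nonnegative combination
\begin{equation}
\vec x=(x_1-x_2)\,\vec q_1+\frac{x_2+x_3}{2}\,\vec q_++\frac{x_2-x_3}{2}\,\vec q_- .
\label{e:gen}
\end{equation}
The next lemma belongs to the classical convexity theory of singular values \cite{Kostant,Thompson}. We include a short proof.

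\begin{lemma}
\label{l:K}
For ordered $\vec x$ and $\vec y$: (i) $\cK(\vec x)+\cK(\vec y)=\cK(\vec x+\vec y)$; (ii) if $T\in\cK(\vec x)$ and $T'\in\cK(\vec y)$, then $TT'\in\cK(\vec x\circ\vec y)$.
\end{lemma}

\begin{proof}
For ordered $\vec w$ and $\vec x$ we claim that
\begin{equation}
\max_{O,O'\in SO(3)}\tr[\diag(\vec w)\,O\diag(\vec x)\,O']=\vec w\cdot\vec x .
\label{e:vN}
\end{equation}
This value is attained at $O=O'=\id$. By Eq.~\eqref{e:gen}, it suffices to check the upper bound for $\vec w,\vec x\in\{\vec q_1,\vec q_+,\vec q_-\}$. If either vector is $\vec q_1$, the trace is a matrix element of a contraction, so it is at most $1$. If both are $\vec q_+$ or both are $\vec q_-$, it is the trace of a rotation, at most $3$. Otherwise it is the trace of an orthogonal matrix of determinant $-1$, at most $1$. This proves Eq.~\eqref{e:vN}.

Thus the support function of the compact convex set $\cK(\vec x)$, evaluated at a matrix with signed singular values $\vec w$, is $\vec w\cdot\vec x$. It is additive in $\vec x$, which gives (i).

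For (ii), convexity and rotation invariance reduce the claim to $\diag(\vec x)O\diag(\vec y)\in\cK(\vec x\circ\vec y)$ for $O\in SO(3)$. By (i) and Eq.~\eqref{e:gen} we may again take $\vec x,\vec y\in\{\vec q_1,\vec q_+,\vec q_-\}$. If either is $\vec q_1$, then $\vec x\circ\vec y=\vec q_1$. The matrix then has rank at most one and norm at most one, so it lies in $\cB=\cK(\vec q_1)$. Otherwise it is orthogonal with determinant $x_3y_3$, so it is a rotation times $\diag(\vec x\circ\vec y)$.
\end{proof}

\begin{proof}[Proof of Result~\ref{r:bound}]
The support functions are continuous in $\vec x$, and $s$ is continuous by (F2). The claim is therefore preserved under limits, and we may assume that every $X_j$ has full rank.

We expand each factor into four elementary ones. (A two-term expansion was used for depolarising channels in Ref.~\cite{LG}.) With $Q_a=\diag(1,\vec q_a)$,
\begin{equation}
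\diag(s)=(s_0-s_1)\,Q_0+(s_1-s_2)\,Q_1+\frac{s_2+s_3}{2}\,Q_++\frac{s_2-s_3}{2}\,Q_- .
\label{e:four}
\end{equation}
The coefficients are nonnegative and sum to $s_0$. Using (F1) and Eq.~\eqref{e:four} for each $R_j$ gives
\begin{equation}
M=\sum_{\mathbf a}m_{\mathbf a}H_{\mathbf a},\qquad
H_{\mathbf a}=L_0Q_{a_1}L_1\cdots Q_{a_n}L_n,\qquad \mathbf a\in\{0,1,+,-\}^n,
\label{e:expand}
\end{equation}
where $m_{\mathbf a}\geq0$ is the product of the corresponding coefficients. Put $\vec q_{\mathbf a}=\vec q_{a_1}\circ\dots\circ\vec q_{a_n}$. The same expansion with all $L_j=\id$ shows that
\begin{equation}
\sum_{\mathbf a}m_{\mathbf a}=s_0^*,\qquad\sum_{\mathbf a}m_{\mathbf a}\vec q_{\mathbf a}=\vec s^{\,*}.
\end{equation}
By Lemma~\ref{l:K}(i), it is enough to prove that each $H=H_{\mathbf a}$ satisfies
\begin{equation}
H_{00}\geq1,\qquad T(H)\in\cK(\vec q_{\mathbf a})+(H_{00}-1)\,\cB .
\label{e:term}
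\end{equation}
The matrices $L_j$ and $Q_a$, and their transposes, map each of the sets
\[
\mathcal V=\{x:x_0\geq|\vec x|\},\qquad \mathcal H=\{x:x_0\geq\sqrt{1+|\vec x|^2}\}
\]
into itself. Since $e_0\in\mathcal H$, any product of them has $00$ entry at least $1$. For the second part of Eq.~\eqref{e:term} there are three cases.

\emph{Some $a_j$ equals $0$.} Then $\vec q_{\mathbf a}=\vec 0$. Since $Q_0=e_0e_0^T$, we have $H=xy^T$ with $x,y\in\mathcal H$. The Cauchy--Schwarz inequality gives $x_0y_0\geq1+|\vec x||\vec y|$. Hence $\|T(H)\|_1=|\vec x||\vec y|\leq H_{00}-1$.

\emph{No $a_j$ equals $0$, and some $a_j$ equals $1$.} Then $\vec q_{\mathbf a}=\vec q_1$. We have $Q_1=(n_+n_+^T+n_-n_-^T)/2$ with $n_\pm=(1,\pm1,0,0)^T\in\mathcal V$. So $H$ is a sum of two matrices $xy^T$ with $x,y\in\mathcal V$, and $\|T(H)\|_1\leq H_{00}$. Hence $T(H)\in H_{00}\cB=\cK(\vec q_1)+(H_{00}-1)\cB$.

\emph{Every $a_j$ is $+$ or $-$.} Then $H$ is an orthochronous Lorentz matrix, possibly improper, and $\vec q_{\mathbf a}=(1,1,\det H)$. Write $H$ as a boost along a unit vector $\vec u$, multiplied on the right by $1\oplus O$ with $O$ orthogonal. Then $\det O=\det H$ and
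\[
T(H)=O+(H_{00}-1)\,\vec u\,\vec u^{\,T}O .
\]
Here $O\in\cK(\vec q_{\mathbf a})$ and $\vec u\,\vec u^{\,T}O\in\cB$.
\end{proof}

For a chain, $R$ represents a positive operator. By (F1), $\diag(s(R))$ is then a limit of matrices $M$ as in Result~\ref{r:bound}, and so
\begin{equation}
s_0(R)\geq s_0^*,\qquad \diag(\vec s(R))\in\cK(\vec s^{\,*})+[s_0(R)-s_0^*]\,\cB .
\label{e:nf}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c:five}]
Take $M=R$ and put $k=s_0^*/p$. Result~\ref{r:bound} gives $k\leq1$ and places the correlation matrix of $\omega$ in $k\,\cK(\vec t^{\,*})+(1-k)\cB$. Convexity gives the claim for $\mathrm B$, $\mathrm{BF}_3$ and $\mathrm D$.

Next apply the functional $T\mapsto T_{11}+T_{22}-T_{33}$ to Eq.~\eqref{e:nf}. By Eq.~\eqref{e:vN},
\[
s_1(R)+s_2(R)-s_3(R)-s_0(R)\leq s_1^*+s_2^*-s_3^*-s_0^* .
\]
Together with (F3), this is the claim for $\mathrm C$. Finally, $p\,\Omega(\omega)=|\det R|^{1/4}=|s_0^*s_1^*s_2^*s_3^*|^{1/4}=s_0^*\,\Omega(\beta(\vec t^{\,*}))$. None of these steps requires the links to be normalised.
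\end{proof}

\section{Proof of Result~\ref{r:main}}
\label{a:main}

Equation~\eqref{e:nf} shows that $0<\kappa\leq1$. For part a) we need one more lemma.

\begin{lemma}
\label{l:tri}
Let $M=\Lambda\diag(s)\Lambda'$ with $s_0\geq s_1\geq s_2\geq|s_3|>0$. If $Me_0=re_0$ with $r>0$, then $T(M)/r\in\cK(\vec s/s_0)$.
\end{lemma}

\begin{proof}
Let $T=T(M)$ have signed singular values $\vec\tau$. The hypothesis says that $M$ is block upper triangular, so $M^T(0,\vec w)=(0,T^T\vec w)$ for every $\vec w\in\mathbb R^3$. Put $v=\Lambda^T(0,\vec w)$. Since $\Lambda^T$ and $\Lambda'^T$ preserve the Minkowski form,
\[
|\vec w|^2=\sum_{i=1}^3v_i^2-v_0^2,\qquad |T^T\vec w|^2=\sum_{i=1}^3s_i^2v_i^2-s_0^2v_0^2 .
\]
Fix $k\in\{1,2,3\}$. The conditions $v_i=0$ for $1\leq i<k$ define a subspace of vectors $\vec w$ of codimension at most $k-1$. On this subspace $|T^T\vec w|^2\leq s_k^2|\vec w|^2$, because $s_i^2\leq s_k^2\leq s_0^2$ for $i\geq k$. The min--max principle gives $|\tau_k|\leq|s_k|$.

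Taking determinants gives $r\tau_1\tau_2\tau_3=s_0s_1s_2s_3\neq0$. Hence $\tau_k=u_ks_k$ with $0<u_k\leq1$ and $u_1u_2u_3=s_0/r$. It follows that
\[
\frac{\diag(\vec\tau)}{r}=\diag(u_1u_2,u_1u_2,1)\,\diag(u_1u_3,1,u_1u_3)\,\diag(1,u_2u_3,u_2u_3)\,\frac{\diag(\vec s\,)}{s_0}.
\]
Each of the first three factors is a convex combination of the identity and a rotation by $\pi$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of part a)]
We must show that $\diag(\vec t(R))\in\cK(\vec t^{\,*})$. Since $s_0(R)\geq s_0^*>0$, both vectors are continuous at the given $X_j$. We may therefore assume that every $X_j$ has full rank and that $\det R_j\neq0$, as such operators are dense.

The post-swapping operator is multilinear in the $X_j$ and positive when they are. Since each $X_j$ is bounded below by a positive multiple of $\id$, so is the output. By (F1), after absorbing Lorentz matrices into $R_1$ and $R_n$, we may assume that $R_1\cdots R_n=\diag(s(R))$.

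Put $x_n=e_0$ and $x_{j-1}=R_jx_j$, so that $x_0=s_0(R)e_0$. By (F1), each $R_j$ maps the interior of $\mathcal V$ into itself, so every $x_j$ is future timelike. We can thus choose $L_j$ such that $L_je_0$ is a positive multiple of $x_j$, with $L_0=L_n=\id$. The matrices $M_j=L_{j-1}^{-1}R_jL_j$ satisfy $M_je_0=r_je_0$ with $r_j>0$, and their product is $\diag(s(R))$. Diagonal blocks of block triangular matrices multiply, so
\[
\diag(\vec t(R))=\frac{T(M_1)}{r_1}\cdots\frac{T(M_n)}{r_n}.
\]
By Lemma~\ref{l:tri}, the $j$th factor lies in $\cK(\vec t(X_j))$. By Lemma~\ref{l:K}(ii), the product lies in $\cK(\vec t^{\,*})$.
\end{proof}

\begin{proof}[Proof of part b)]
Dividing Eq.~\eqref{e:nf} by $s_0(R)$ gives $\diag(\vec t(R))\in\kappa\,\cK(\vec t^{\,*})+(1-\kappa)\cB$. Thus $\rho_\SF=\kappa\rho'+(1-\kappa)\xi$, where $\rho'$ is a mixture of local-unitary rotations of $\rho_\FS$ and $\xi$ is separable. Convexity gives the inequality. The two obesities are $|\det R|^{1/4}/s_0(R)$ and $|\det R|^{1/4}/s_0^*$, which gives the equality.
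\end{proof}

\begin{proof}[Proof of part c)]
For a Bell projector, $R(E_j)$ is an orthochronous Lorentz matrix of determinant $-1$. Hence $c_j\geq1$, and only $Q_-$ appears in the expansion \eqref{e:four} of this factor.

Consider the terms of Eq.~\eqref{e:expand} in which the links $\rho_j$ and $\rho_{j+1}$ both contribute $Q_0$. Their total weight is $s_0^*[1-t_1(\rho_j)][1-t_1(\rho_{j+1})]$. Each has the form $c_j\,Ge_0e_0^TG'$, where $G$ and $G'$ are products of matrices $L$ and $Q_a$. Its $00$ entry is $c_jG_{00}G'_{00}\geq c_j$. All other terms have $00$ entry at least $1$. So $M_{00}/s_0^*$ is bounded below by the right side of Eq.~\eqref{e:gap}, for all $\Lambda,\Lambda'$. By (F1) the same bound holds for $s_0(R)/s_0^*=1/\kappa$.

A full-rank link has a full-rank normal form, and hence $t_1<1$. So $\kappa=1$ forces every $c_j=1$. Conversely, if every $c_j=1$, each matrix $\Lambda_j'R(E_j)\Lambda_{j+1}$ has the form $1\oplus O_j$. Then $\Lambda_1^{-1}R\,\Lambda_N'^{-1}=s_0^*\oplus T$, where $T$ has operator norm at most $s_0^*$. By (F2), $s_0(R)=s_0^*$.
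\end{proof}

\section{Proof of Result~\ref{r:X}}
\label{a:X}

\begin{proof}
For an X-form operator, $R(X)=Z\oplus W$, with $Z$ acting on the indices $\{0,3\}$ and $W$ on $\{1,2\}$. A filter $\diag(\lambda,1/\lambda)$ with $\lambda>0$ is a boost in the $\{0,3\}$ plane. It leaves $W$ and $\det Z$ unchanged.

Let $P_{ab}=\langle ab|X|ab\rangle$ be positive. One such filter on each qubit achieves $P_{00}=P_{11}$ and $P_{01}=P_{10}$, while preserving $P_{00}P_{11}$ and $P_{01}P_{10}$. The marginals are then maximally mixed, and $Z$ has become $\diag(s_0,\det Z/s_0)$, where
\[
s_0=2g(P),\qquad g(P)=\sqrt{P_{00}P_{11}}+\sqrt{P_{01}P_{10}} .
\]
For Bell projectors, $Z$ already has this diagonal form.

The post-swapping operator is of X-form with positive diagonal, and its blocks are $Z=Z_1\cdots Z_n$ and $W=W_1\cdots W_n$. The two pathways therefore give
\[
T_\FS=\frac{W}{s_0^*}\oplus\frac{\det Z}{(s_0^*)^2},\qquad
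T_\SF=\frac{W}{s_0(R)}\oplus\frac{\det Z}{s_0(R)^2}.
\]
This is Eq.~\eqref{e:X}. Part a) of Result~\ref{r:main} follows from $\diag(\kappa,\kappa,\kappa^2)=\diag(1,\kappa,\kappa)\diag(\kappa,1,\kappa)$, a product of two Pauli channels. For part b), write
\[
T_\SF=\kappa T_\FS+(1-\kappa)\diag\big(0,0,-\kappa[T_\FS]_{33}\big).
\]
The last matrix lies in $\cB$, and $\det T_\SF=\kappa^4\det T_\FS$.
\end{proof}

For two links with population matrices $P$ and $P'$, the outcomes $|00\rangle\pm|11\rangle$ give the populations $PP'/2$. Hence
\[
\kappa=\frac{g(P)\,g(P')}{g(PP')}.
\]
For the outcomes $|01\rangle\pm|10\rangle$, the denominator is $g(P\sigma_1P')$.

\section{Proof of Result~\ref{r:all} and its corollaries}
\label{a:all}

We refine the protocol by recording the Kraus index and measuring the discarded systems of each relay in a basis. A branch then has Kraus operator
\[
F=f\otimes\langle\chi_1|\otimes\dots\otimes\langle\chi_{N-1}|\otimes f',
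\qquad \sum_F\tr F^\dagger F\leq4^N .
\]
Its unnormalised output is $(f\otimes f')Y(f\otimes f')^\dagger$, where $Y$ is the post-swapping operator for $E_j=|\chi_j\rangle\langle\chi_j|$. Each outcome of the original protocol is a sum of such branches.

Write $|\chi_j\rangle=(h_j\otimes\id)(|01\rangle+|10\rangle)/\sqrt2$. By (F2),
\begin{equation}
s(E_j)=|\det h_j|\,(1,1,1,-1),\qquad |\det h_j|\leq\tfrac12\tr h_j^\dagger h_j=\langle\chi_j|\chi_j\rangle .
\label{e:rank1}
\end{equation}
Every branch thus has $\vec s^{\,*}=s_0^*\,\hat t$, where $\hat t=(\hat t_1,\hat t_2,\hat t_3)$.

\begin{proof}[Proof of part a)]
The state $\hat\rho$ is accessible from the chain by FS. (If some link has $s_0=0$, then $\hat\rho=\id/4$, which can be prepared locally.) An operation that succeeds on $\hat\rho$ with nonzero probability has a normalised output that is continuous near $\hat\rho$. So every state accessible from $\hat\rho$ is accessible from the chain.

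For the converse, fix a branch and $\epsilon>0$. The operator $Y_\epsilon=Y+\epsilon\id$ has full rank, so for suitable $\Lambda,\Lambda'$,
\[
\diag(s(Y_\epsilon))=\Lambda R(Y)\Lambda'+4\epsilon\,(\Lambda e_0)(\Lambda'^Te_0)^T .
\]
Result~\ref{r:bound} applies to the first term. The block $T$ of the second term has trace norm at most its $00$ entry. After normalising, we obtain $\diag(\vec t(Y_\epsilon))\in\conv(\cK(\hat t)\cup\cB)$.

The ends can therefore prepare the normal form of $Y_\epsilon$ from $\hat\rho$. Using shared randomness, they either apply local unitaries or replace $\hat\rho$ by a separable state. Suitably rescaled local filters then produce a positive multiple of $(f\otimes f')Y_\epsilon(f\otimes f')^\dagger$. By choosing the branch at random with appropriate weights, they produce a positive multiple of any finite sum of these operators. Letting $\epsilon\to0$ shows that every outcome of the protocol is accessible from $\hat\rho$, and hence so is every limit of such outcomes.
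\end{proof}

\begin{proof}[Proof of part b)]
By convexity it suffices to treat the refined protocol. Now $f$ and $f'$ are $2\times2$ matrices, and we absorb them into $X_1$ and $X_n$. Corollary~\ref{c:five} gives $p\,\delta(\omega)\leq s_0^*\,\delta(\hat\rho)$ and $s_0^*\leq p$ for each branch, so $\delta(\omega)\leq\delta(\hat\rho)$. By Eq.~\eqref{e:rank1} and $|\det f|\leq\frac12\tr f^\dagger f$,
\[
s_0^*=|\det f||\det f'|\prod_{j=1}^{N-1}\frac{|\det h_j|}{4}\prod_{j=1}^Ns_0(\rho_j)
\leq\frac{\tr F^\dagger F}{4^N}\prod_{j=1}^Ns_0(\rho_j).
\]
Summing over the branches gives Eq.~\eqref{e:avg}.
\end{proof}

Corollary~\ref{c:thr} follows from part b), the accessibility of $\hat\rho$ and the continuity of the four measures.

\begin{proof}[Proof of Corollary~\ref{c:conc}]
The first inequality is Eq.~\eqref{e:avg}. Bell-diagonal links have $s_0=1$ and reach their normal forms by local unitaries. Every sequence of Bell outcomes then gives $\hat\rho$ up to local unitaries, so the bound is attained.

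Applying the Gour--Sanders inequality \cite{GS} to this protocol on the normal forms gives $\mathrm C(\hat\rho)\leq\prod_j\mathrm C(\beta(\vec t(\rho_j)))$. By (F3), $s_0(\rho_j)\,\mathrm C(\beta(\vec t(\rho_j)))=\mathrm C(\rho_j)$. This proves the second inequality.

For $N=2$, let $s$ and $s'$ be the Lorentz singular values of two states. Then $s_0,s_0'\leq1$ by Result~\ref{r:bound} with $n=1$. If either vanishes, the bound is zero and there is nothing to prove. Otherwise take $R(\rho_1)=\Lambda\diag(s)$ and $R(\rho_2)=\diag(s')\Lambda'$, with $\Lambda_{00}=1/s_0$ and $\Lambda'_{00}=1/s_0'$. These are normalised states. Each Bell outcome has $s(R)=s^*$, so by (F3) it contributes $s_0s_0'\,\mathrm C(\hat\rho)/4$ to the average concurrence. The four outcomes together attain the bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:LG}]
Let $J(\phi)$ be the Choi operator obtained by applying $\phi$ to the first half of $(|00\rangle+|11\rangle)/\sqrt2$. A completely positive map is entanglement breaking exactly when $J(\phi)$ is separable. Put $\Gamma(\phi)_{\mu\nu}=\frac12\tr[\sigma_\mu\phi(\sigma_\nu)]$ and $\Theta=\diag(1,1,-1,1)$. Then
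\[
R(J(\phi))=\Gamma(\phi)\,\Theta,\qquad R(J(\psi)^T)=\Theta\,\Gamma(\psi),
\]
and $\Gamma$ is multiplicative. By Eq.~\eqref{e:prod}, the Choi operator of the composition is proportional to the output of the chain with $\rho_j=J(\phi_j)$ and $E_j\propto J(\psi_j)^T$. Unitary channels $\psi_j$ correspond exactly to maximally entangled projectors $E_j$.

Since the $\phi_j$ are unital, the links have maximally mixed marginals and the filters of FS are unitary. Hence $\hat\rho$ arises, up to local unitaries, from some choice of unitary $\psi_j$. By hypothesis it is separable. Result~\ref{r:all} then shows that the output is separable for all $E_j$.
\end{proof}

\section{Proof of Result~\ref{r:qudit}}
\label{a:qudit}

\begin{proof}[Proof of part a)]
Equation~\eqref{e:prod} holds with $E_j/d^2$ in place of $E_j/4$. Define
\[
s_0(X)=\inf\{\tr[X(P\otimes Q)]:P,Q>0,\ \det P=\det Q=1\}.
\]
Filters of unit determinant preserve $|\det R(X)|$, so the normal form of $X$ has obesity $|\det R(X)|^{1/d^2}/s_0(X)$. Normal forms have block diagonal matrices $R(X)$, whose $00$ entries multiply. The post-swapping operator $Y$ has full rank because the links do. Therefore
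\[
\Omega(\rho_\SF)=\frac{|\det R|^{1/d^2}}{s_0(Y)},\qquad
\Omega(\rho_\FS)=\frac{|\det R|^{1/d^2}}{\prod_js_0(X_j)} .
\]
The positive map $\varphi_X(Q)=d\tr_2[X(\id\otimes Q)]$ has matrix $R(X)$ in the basis $\sigma_\mu$, so $\varphi_Y=\varphi_{X_1}\cdots\varphi_{X_n}$. We have $\tr[X(P\otimes Q)]=\tr[P\varphi_X(Q)]/d$. Minimising over $P$ with the arithmetic--geometric mean inequality gives
\[
s_0(X)^d=\inf_{Q>0}\frac{\det\varphi_X(Q)}{\det Q},
\]
which is the capacity of Ref.~\cite{Gurvits}. Applying $\det\varphi_X(Q)\geq s_0(X)^d\det Q$ to each factor in turn gives $s_0(Y)\geq\prod_js_0(X_j)$, as required.
\end{proof}

\begin{proof}[Proof of part b)]
Let $\Phi_d$ project onto $\sum_i|ii\rangle/\sqrt d$. For $0\leq p\leq1$, the isotropic state $\iota_p=p\,\Phi_d+(1-p)\id/d^2$ is separable exactly when $p\leq1/(d+1)$ \cite{HH}. Take $p=1/\sqrt{d+1}$, $E=\Phi_d$ and
\[
\rho_1=\rho_2\propto(f_\epsilon\otimes f_\epsilon)\,\iota_p\,(f_\epsilon\otimes f_\epsilon),\qquad f_\epsilon=\diag(1,1,\epsilon,\dots,\epsilon),\quad\epsilon>0 .
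\]
The normal form of each link is $\iota_p$ up to local unitaries. Whichever unitaries are chosen, swapping gives a local-unitary rotation of $\iota_{p^2}$. Since $p^2=1/(d+1)$, the state $\rho_\FS$ is separable.

As $\epsilon\to0$, each link tends to a two-qubit isotropic state whose visibility $v$ satisfies
\[
\frac{v}{1-v}=\frac{pd}{2(1-p)}=\frac{\sqrt{d+1}+1}{2}>\frac{\sqrt3+1}{2}.
\]
This inequality is equivalent to $v^2>1/3$. The post-swapping state tends to the two-qubit isotropic state of visibility $v^2$, which is therefore entangled. The separable states form a closed set, so the post-swapping state is entangled for small $\epsilon>0$. It has full rank, so $\rho_\SF$ is obtained from it by invertible filters and is entangled too.
\end{proof}

\twocolumngrid

\end{document}
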